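\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\x{{\bf x}}
\def\n{{\bf n}}
\def\m{{\bf m}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\begin{document}

\title{Measuring the whole curvature of a wave-front with the fewest stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four arrival times can reveal that gravity has curved a wave-front, but
they give only one combination of its three curvature components. We find
the exact number of stations needed to measure the mean curvature, the
shear of a vacuum wave-front, and the whole curvature. The numbers are 4,
5 and 6 for one source direction, and 5, 6 and 7 for an array that must
work over the whole sky. The five-station arrays are exactly the
tetrahedra whose altitudes meet at the fifth station. They can test the
prediction that a wave-front is a minimal surface, or measure a source
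distance free of gravitational shear, a task for which six stations have
been proposed. More generally, the delays of unknown masses can be
cancelled through multipole order $p$ with $p+2$ stations in one
direction, which is optimal, and with $2p+1$ over the whole sky. Any open
patch of sky requires at least $(5p+9)/4$.
\end{abstract}
\maketitle

Very Long Baseline Interferometry (VLBI) times the passage of a radio
wave-front across the earth to picoseconds, and arrays of spacecraft as
large as the solar system are under study \cite{boone,niac}. Such
instruments are sensitive to the shape of the front. Samuel \cite{samuel}
showed that the curvature caused by the Sun can be detected with four
stations, through a determinant $S$ that is insensitive to a small error
in the source direction.

The curvature of a surface has three components, however: the mean
curvature $H$ and a complex shear $\sigma$. They carry different physics.
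Masses beside the line of sight produce shear. Mean curvature comes from
the finite distance of the source and from matter inside the beam. For a
remote source seen through vacuum, Einstein's equations give $H=0$ to first
order in $G$, so that the front is a minimal surface. Samuel suggested
checking this but gave no procedure. His $S$ in general mixes $H$ with
$\sigma$, and it can vanish when the front is curved.

Later work has approached the problem from several sides. San Miguel,
Vicente and Pascual-S\'anchez \cite{sanmiguel} estimated the curvature
numerically, by ray tracing and from four points on the front.
Korzy\'nski, Mi\'skiewicz and Serbenta \cite{korzynski} showed that
second-order variations of arrival times isolate the matter along a line of
sight; their method needs an ensemble of clocks at the source as well as at
the observer. Closest to our subject is the proposal of Boone and McQuinn
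\cite{boone,niac} to obtain the distances of fast radio bursts from
wave-front curvature. They use four detectors, and add two more to remove
gravitational delays. Six is the number of unknowns in a quadratic front.
The same counting asks for $2p+2$ stations if the delays are to be removed
through multipole order $p$. It ignores the geometry of the array, and we
shall see that it is too pessimistic for $H$ and too optimistic for the
whole curvature.

Our first result gives the least number of stations that determine each
part of the curvature of a quadratic front:
\begin{equation}
\begin{array}{l|cc}
 & \text{one direction} & \text{whole sky}\\ \hline
H\ \ (\sigma\text{ unknown}) & 4 & 5\\
\sigma\ \ (\text{given }H=0) & 5 & 6\\
\sigma\ \ (H\text{ unknown}) & 5 & 7\\
H\text{ and }\sigma & 6 & 7
\end{array}
\label{table}
\end{equation}
``Whole sky'' means that a single array works for every direction without
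exception. We also find all the arrays that attain the first row. Our
second result extends that row to every order $p\ge2$. For one direction
the minimum is $p+2$. For the whole sky $2p+1$ stations suffice, with
weights that do not depend on the direction, and this is the minimum for
$p=2$ and $p=3$. An array that works on any open patch of sky has at least
$(5p+9)/4$ stations. For $p\ge4$ we have not closed the gap between these
two bounds.

We begin with the theory of the arrival times and treat a single direction.
Next we construct the whole-sky arrays, and then prove the lower bounds
that remain. We end with the errors and the size of the effects.

As in \cite{samuel}, we treat space-time as flat across the array, use an
inertial frame there, and set the speed of light to one. A front reaches
$N$ distinct, known positions $\x_a$ at the times $t_a=T(\x_a)$, where
$|\nabla T|=1$. Let $\n=\nabla T(0)$, complete it to an orthonormal triad
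$({\bf e}_1,{\bf e}_2,\n)$, and let $w=({\bf e}_1+i{\bf e}_2)\cdot\x$ be
the projected position. The Hessian of $T$ annihilates $\n$ and is the
second fundamental form of the front, so
\begin{equation}
T=T(0)+\n\cdot\x+\tfrac12H|w|^2+\tfrac12\re(\bar\sigma w^2)+O(|\x|^3).
\label{taylor}
\end{equation}
The principal curvatures are $H\pm|\sigma|$, and $\nabla^2T(0)=2H$.

In practice $\n$ is a nominal direction, and a small unknown tilt must be
allowed. To first order in the departure from a plane wave, the eikonal
equation makes the delay $\tau=T-\n\cdot\x$ a function of $w$ alone. A mass
$M$ far upstream, with projected position $w_M$ and $\rho=2GM$, contributes
the Shapiro delay \cite{shapiro,half}
\begin{equation}
-2\rho\ln|w-w_M|=\text{const}+2\rho\re\sum_{k\ge1}\frac{w^k}{k\,w_M^k},
\label{lens}
\end{equation}
for $|w|<b=|w_M|$. This has $H=0$ and $|\sigma|=2\rho/b^2$. A source at
distance $D$, and a uniform sheet of matter of surface density $\Sigma$
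much nearer than the source, give $H=1/D-4\pi G\Sigma$. We therefore define
a {\it front of order $p$}, for $p\ge2$, by
\begin{equation}
\tau=\tfrac12H|w|^2+\re\sum_{k=0}^{p}\beta_kw^k ,
\label{model}
\end{equation}
with $H$ and all the $\beta_k$ unknown. Here $\beta_0$ is the time offset,
$\beta_1$ the tilt and $\beta_2=\bar\sigma/2$. The table (\ref{table})
refers to $p=2$, when $\tau$ is an arbitrary quadratic polynomial in $\x$
that is constant along $\n$. Our counts are exact statements about
(\ref{model}). The terms of (\ref{lens}) that it omits are bounded later.

An array {\it determines} a quantity in the direction $\n$ if any two fronts
with the same arrival times give it the same value. A linear quantity is
determined exactly when it vanishes for every $\tau$ that vanishes at all
the stations, or equivalently when it is a linear combination of the
$\tau_a=\tau(\x_a)$. Thus $H$ is determined if and only if there are real
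weights $c_a$ with
\begin{equation}
\sum_ac_aw_a^k=0\quad(0\le k\le p),\qquad\sum_ac_a|w_a|^2=2,
\label{weights}
\end{equation}
and then $H=\sum c_a\tau_a$. Samuel's $S$ is the combination of four delays
whose weights satisfy the conditions with $k=0,1$. For $p=2$ and $H=0$ it
is proportional to $\re(\bar\sigma\sum c_aw_a^2)$. Whatever the array, this
vanishes for at least four position angles of the Sun about the source.

Consider first a single direction. In (\ref{weights}), merge stations with
equal $w_a$ by adding their weights. If at most $p+1$ points remain, the
Vandermonde determinant forces all the merged weights to vanish, which
contradicts the last condition. So at least $p+2$ distinct projected points
are needed. This many suffice. Put one station at $w_0=0$ and the others at
$w_j=Le^{2\pi ij/(p+1)}$. Then (\ref{weights}) holds with
\begin{equation}
H=\frac{2}{L^2}\Big(\frac1{p+1}\sum_{j=1}^{p+1}\tau_j-\tau_0\Big),
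\label{polygon}
\end{equation}
which is the mean value property of regular polygons \cite{walsh}.

For $p=2$ the conditions (\ref{weights}) are the case $d=2$ of the following
conditions on points of $\mathbb R^d$:
\begin{equation}
\sum c_a=0,\qquad\sum c_a\x_a=0,\qquad\sum c_a\x_a\x_a^T=I.
\label{iso}
\end{equation}
For $d+2$ distinct points these can be met if and only if one point is the
orthocentre, that is, the meeting point of the altitudes, of a simplex
formed by the others. This is classical geometry \cite{ortho}, and the
proof is short. The conditions are invariant under translation, so take as
origin a point $\x_0$ with $c_0\ne0$. Let $Y$ have the columns $(1,\x_a)$,
$a=1,\dots,d+1$, and let $C={\rm diag}(c_1,\dots,c_{d+1})$ and
$J={\rm diag}(-c_0,I)$. Then (\ref{iso}) reads $YCY^T=J$. Hence $Y$ and $C$
are invertible and $Y^TJ^{-1}Y=C^{-1}$. The off-diagonal entries give
$\x_a\cdot\x_b=1/c_0$ for $a\ne b$, so each $\x_a$ is perpendicular to the
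opposite face. Conversely, if the altitudes meet at the origin, these
products have a common value. It is not zero, since $\mathbb R^d$ does not
contain $d+1$ non-zero orthogonal vectors. Calling it $1/c_0$ makes
$Y^TJ^{-1}Y$ diagonal and invertible, and this defines $C$. So Samuel's
four stations measure $H$ precisely when they project to a triangle and its
orthocentre, and they are then blind to the shear.

The rest of the first column of (\ref{table}) is now easy. If the projected
stations are collinear, say on $\im w=0$, the fronts $(\im w)^2$ and
$\im(w^2)$ show that no quantity in the table is determined. Otherwise the
weights that cancel offset and tilt form a space of dimension $N-3$, so $j$
real components of the curvature need $N\ge3+j$. Five points on a circle
lie on no other conic, and the equation of the circle has $\sigma=0$. They
therefore determine $\sigma$, whether or not $H$ is known. Adding the centre
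determines $H$ too.

We turn to the whole sky. Seen along a baseline, two stations merge into
one, so every entry of the second column of (\ref{table}) exceeds its
neighbour by at least one. The third row needs one more observation. Any
six stations lie on two planes $\ell_1=0$ and $\ell_2=0$. The product
$\ell_1\ell_2$ is constant along a direction parallel to both planes. In
that direction it is a front that vanishes at all six stations. It has
$\sigma\ne0$, since $|w|^2$ has no real factors. So six stations cannot
determine $\sigma$ over the whole sky when $H$ is unknown. Unless the planes
are perpendicular this front also has $H\ne0$. Thus {\it a generic array of
six stations fails to determine $H$ in some directions}.

To attain the last three rows, let $(x,y,z)$ be co-ordinates fixed in the
array, in any unit of length, and put $u=x+iy$. Take two equilateral
triangles, one twisted against the other, and a point on their axis:
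\begin{equation}
\begin{aligned}
u&=e^{2\pi ij/3}, & z&=0,\\
u&=\tfrac54e^{i\varphi+2\pi ij/3}, & z&=\tfrac38,\\
u&=0, & z&=-\tfrac23,
\end{aligned}
\label{seven}
\end{equation}
where $j=0,1,2$ and $3\varphi=\arctan\frac34$. We claim that for every
direction no non-zero front with $H=0$ vanishes on the first six stations,
and no non-zero front at all vanishes on the seven.

Write $s=2z$. The six stations impose independent conditions on the
ten-dimensional space of quadratic polynomials, because multiples of $s$
and of $s-\frac34$ by affine functions of $x,y$ take arbitrary values on
them. The four-dimensional space that vanishes on them is therefore spanned
by
\[
F_0=|u|^2-\tfrac34s-1,\qquad F_1=s(s-\tfrac34),
\]
and the real and imaginary parts of $u^2-(1+is)\bar u$. Of these only $F_1$
is non-zero at the seventh station. The last two are harmonic, while
$\nabla^2F_0=4$ and $\nabla^2F_1=8$. So the polynomials to be examined are
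\begin{equation}
F=\lambda(|u|^2+As^2+Bs-1)+\re\{\bar\mu[u^2-(1+is)\bar u]\},
\end{equation}
with $\lambda$ real, $\mu$ complex and $B=-\frac34(1+A)$. Here $A=-\frac12$
for six stations and $H=0$, and $A=0$ for seven stations.

Suppose $F$ is constant along the non-zero vector
$(\delta u,\delta s)=(v,\omega)$. Its derivative along this vector is an
affine function, whose constant term and coefficients of $s$ and $u$ must
vanish. The first two conditions combine into one complex equation, and we
obtain
\begin{equation}
\mu v=\lambda\omega\chi,\qquad
2\lambda\bar v+2\bar\mu v+i\omega\mu=0,
\label{cyl}
\end{equation}
where $\chi=B+2iA\ne0$. If $v=0$, then $\omega\ne0$ and $\lambda=\mu=0$.
Otherwise scale the vector so that $|v|=1$. Then
$\mu=\lambda\omega\chi\bar v$, and $F\ne0$ requires $\lambda\ne0$. The
second equation becomes $2+i\omega^2\chi=-2\omega\bar\chi v^3$. Its squared
modulus gives
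\begin{equation}
|\chi|^2\omega^4-4(|\chi|^2+2A)\omega^2+4=0.
\end{equation}
For $A=-\frac12$ this is $73\omega^4-36\omega^2+256=0$, and for $A=0$ it is
$9\omega^4-36\omega^2+64=0$. Neither has a real root. Hence $F=0$, as
claimed. By compactness of the sky, the amplification of timing errors by
these arrays is bounded uniformly in the direction.

For the first row we construct arrays of every order. Call real weights
{\it universal} if
\begin{equation}
\sum c_ah(\x_a)=0,\qquad\sum c_a|\x_a|^2=3
\label{universal}
\end{equation}
for every harmonic polynomial $h$ on $\mathbb R^3$ of degree at most $p$.
Such weights satisfy (\ref{iso}) with $d=3$. Since $w^k$ is harmonic, they
satisfy (\ref{weights}) in every direction. They also cancel $\n\cdot\x$, so
$H=\sum c_at_a$ follows from the raw arrival times with no knowledge of
where the source is. There are $(p+1)^2$ harmonic conditions in
(\ref{universal}), and the obvious solution, a spherical design with its
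centre, needs of order $p^2$ stations \cite{designs}. We now meet them with
$2p+1$.

Harmonic polynomials are spanned by the powers $(\m\cdot\x)^k$, where $\m$
is complex and $\m\cdot\m=0$. Place $p+1$ stations at equal spacing on the
unit circle in the plane $z=0$. For $k\le p$ the average of
$(\m\cdot\x)^k$ over them equals its average over the circle. As
$m_1^2+m_2^2=-m_3^2$, this average is $m_3^k\,\nu(z^k)$, where
\begin{equation}
\nu(g)=\frac1\pi\int_0^\pi g(i\cos\theta)\,d\theta .
\end{equation}
(This is Laplace's integral for an axially symmetric potential.) The
functional $\nu$ is real on real polynomials and vanishes on odd ones. We
shall reproduce it with $p$ stations on the real $z$ axis.

We need a polynomial $P$ of degree $p$, with distinct real zeros
$z_1,\dots,z_p$, such that $\nu(P)=0$. If $p$ is odd, any set of zeros
symmetric about the origin will do. If $p$ is even, put
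\[
P=(z-z_1)(z-z_2)Q,\qquad Q=\prod_{j=1}^{p/2-1}(z^2-j^2).
\]
Then $\nu(P)=\nu(z^2Q)+z_1z_2\,\nu(Q)$. Since $Q(i\cos\theta)$ has constant
sign, $\kappa=-\nu(z^2Q)/\nu(Q)$ is a weighted mean of $\cos^2\theta$, and
$0<\kappa<1$. The choice $z_1=\kappa^{1/3}$, $z_2=\kappa^{2/3}$ makes the
zeros distinct and $\nu(P)=0$.

A polynomial $g$ of degree at most $p$ differs by a constant multiple of
$P$ from its Lagrange interpolant at the $z_j$. Hence
$\nu(g)=\sum d_jg(z_j)$ with real $d_j$ independent of $g$. Give the weight
$2/(p+1)$ to each station on the ring, and the weight $-2d_j$ to a station
at $(0,0,z_j)$. The ring and the axis cancel on every $(\m\cdot\x)^k$ with
$k\le p$, and $\sum c_a|\x_a|^2=2-2\nu(z^2)=3$. So these $2p+1$ stations
have universal weights. The case $p=2$ completes the proof of
(\ref{table}).

For $p=2$ any zeros with $z_1z_2=\frac12$ may be used, and $z_1=\sqrt2$
gives a regular tetrahedron with its centre. For $p=3$ the zeros $0,\pm1$
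give a regular octahedron with its centre. With circumradius $L$ and central
station $0$, the results are two familiar finite-difference Laplacians,
\begin{equation}
H=\frac3{4L^2}\sum_{a=1}^4(t_a-t_0),\qquad
H=\frac1{2L^2}\sum_{a=1}^6(t_a-t_0).
\label{stencil}
\end{equation}

Could far fewer stations cover the sky, if the weights were adjusted to
each source? We now show that an array which determines $H$ at order $p$ on
any open set of directions has
\begin{equation}
N\ge(5p+9)/4 .
\label{lower}
\end{equation}
On a straight line, (\ref{model}) is a polynomial of degree at most $p$, and
is fixed by its values at $p+1$ points. After discarding redundant stations
we may thus assume that no $p+2$ are collinear.

Label directions by the stereographic co-ordinate $\zeta$ for which
${\bf e}_1+i{\bf e}_2$ is proportional to
$\m(\zeta)=(1-\zeta^2,\,i+i\zeta^2,\,2\zeta)$, including $\zeta=\infty$ by
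rescaling and continuity. As in twistor theory \cite{hitchin}, the stations
become distinct quadratic polynomials $q_a(\zeta)=\m(\zeta)\cdot\x_a$. The
complex conjugate of $\m(\zeta)$ is proportional to $\m(\zeta^*)$, where
$\zeta^*=-1/\bar\zeta$. Define
\[
U(\zeta)=\Big\{c\in\mathbb C^N:\ \sum c_aq_a(\zeta)^k=0,\ \ 0\le k\le p\Big\}.
\]
Its complex conjugate is $U(\zeta^*)$. Let $W(\zeta,\xi)$ be the matrix with
$N$ columns whose rows are $q_a(\zeta)^k$ and $q_a(\xi)^k$, $0\le k\le p$.
Its kernel is $U(\zeta)\cap U(\xi)$. A polynomial in $(\zeta,\xi)$ that
vanishes at $(\zeta,\zeta^*)$ for an open set of $\zeta$ vanishes
identically. Applied to the minors of $W$, this shows that {\it an upper
bound on the rank of $W(\zeta,\zeta^*)$ over an open set holds for
$W(\zeta,\xi)$ everywhere}. The real weights (\ref{weights}) lie in the
kernel of $W(\zeta,\zeta^*)$, so
\begin{equation}
U(\zeta)\cap U(\xi)\ne\{0\}\quad\text{for all }\zeta,\xi .
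\label{meet}
\end{equation}

Replace the second set of rows by difference quotients and let
$\xi\to\zeta$. The rank stays below $N$ for every $\zeta$. Hence there are
rational functions $\gamma_a(\zeta)$, not all zero, with
\begin{equation}
\begin{aligned}
\sum\gamma_aq_a^k&=0\qquad(0\le k\le p),\\
\sum\gamma_aq_a'q_a^k&=0\qquad(0\le k\le p-1).
\end{aligned}
\label{gamma}
\end{equation}
Keep only the $N'\le N$ stations with $\gamma_a\not\equiv0$. By the
Vandermonde argument $e=N'-p-2\ge0$, so these stations are not collinear.
With $\Pi=\prod(\eta-q_a)$, define polynomials $R$ and $R_1$ in a new
variable $\eta$, with coefficients in $\mathbb C(\zeta)$, by
\[
\frac R\Pi=\sum\frac{\gamma_a}{\eta-q_a},\qquad
\frac{R_1}\Pi=\sum\frac{\gamma_aq_a'}{\eta-q_a}.
\]
Expanding in $1/\eta$ and using (\ref{gamma}) gives $\deg R\le e$ and
$\deg R_1\le e+1$. The residues give $R(q_a)\ne0$ and
$R_1(q_a)=q_a'R(q_a)$. Thus all $N'$ quadratics solve a single differential
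equation,
\begin{equation}
d\eta/d\zeta=f(\eta,\zeta),\qquad f=R_1/R .
\end{equation}

We count its quadratic solutions by the method of extactic curves
\cite{pereira}. Let ${\cal D}=\partial_\zeta+f\partial_\eta$. By the
quotient rule, ${\cal D}f=\Phi_1/R^3$ with $\deg\Phi_1\le3e+1$, and
${\cal D}^2f=\Phi_2/R^5$ with $\deg\Phi_2\le5e+1$. Since $q_a'''=0$, each
$q_a$ is a root of $\Phi_2$. It remains to see that $\Phi_2\ne0$, and there
are three cases.

If $f$ has a pole of order $j\ge1$ at a finite $\eta$, then $f\partial_\eta$
raises the order of a pole there by exactly $j+1$, and $\partial_\zeta$ by
at most one. So ${\cal D}^2f$ has a pole of order $3j+2$. If $f$ is a
polynomial in $\eta$ of degree $j\ge2$, then $f\partial_\eta$ raises a
positive degree by exactly $j-1$, and $\partial_\zeta$ does not raise it. So
${\cal D}^2f$ has degree $3j-2$. Finally, if
$f=f_1(\zeta)\eta+f_0(\zeta)$, all the differences $q_a-q_b$ solve
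$\eta'=f_1\eta$. They are then constant multiples of one another, and the
stations are collinear, which is excluded. Hence $\Phi_2\ne0$ and
$N'\le5(N'-p-2)+1$. This proves (\ref{lower}).

For $p=2$ and $p=3$ the bound is $N\ge p+3$, and we can analyse the case of
equality. Suppose that $N=p+3$, that $H$ is determined on an open set of
directions, and that every projection has at least $p+1$ distinct points.
We claim that the array then has universal weights.

Each $U(\zeta)$ is now two-dimensional. These planes do not all lie in one
three-dimensional space. If they did, its annihilator would have dimension
$p\ge2$ and would contain a non-constant vector $(g_a)$. For every $\zeta$
the $g_a$ would be the values of a polynomial at the $q_a(\zeta)$. Looking
along the baseline $ab$ gives $q_a=q_b$, and so $g_a=g_b$ for every pair, a
contradiction. Take two distinct planes $U_1,U_2$ of the family. By
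(\ref{meet}) they meet in a line. A member not contained in $U_1+U_2$ meets
both, so it meets $U_1+U_2$ exactly in that line. Such a member exists, and
any member inside $U_1+U_2$ must meet it. Thus all the $U(\zeta)$ share
exactly one line.

This line is invariant under conjugation, so it is spanned by a real vector
$c$, which annihilates the harmonic polynomials of degree at most $p$.
Suppose that $\sum c_a|\x_a|^2=0$. Then $c$ annihilates all quadratics, and
on our open set the weights (\ref{weights}) are a second, independent real
vector in $U(\zeta)$. So $W(\zeta,\zeta^*)$ has rank at most $N-2$ there,
and $W(\zeta,\xi)$ has rank at most $N-2$ everywhere. All the $U(\zeta)$
would then coincide, which is impossible. Hence $c$ can be normalised to
satisfy (\ref{universal}), and the claim is proved.

Now take $p=2$ and five stations. If they lie in the plane $z=0$, they lie
on a conic $g(x,y)=0$ with a non-zero quadratic part $g_2$. The polynomial
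$g(x-zn_1/n_3,\,y-zn_2/n_3)$ is a front in the direction $\n$ that vanishes
at all of them. Its Laplacian, $\nabla^2g+2g_2(n_1,n_2)/n_3^2$, is non-zero
on a dense set of directions, so the array works on no open set. If the
stations are not coplanar, every projection has at least three points and
the claim applies. For $p=2$, (\ref{universal}) is the same as (\ref{iso})
with $d=3$. Therefore {\it five stations determine $H$ on an open patch of
sky if and only if they form a tetrahedron and its orthocentre, and then
they determine it on the whole sky}. Such stations cannot lie on a sphere,
by (\ref{iso}), so this array belongs in space.

Next take $p=3$, and suppose that six stations determine $H$ on the whole
sky. Every projection has at least five points, so there are universal
weights. None of them is zero, by (\ref{lower}). Moving the origin by
${\bf r}$ changes $\sum c_a|\x_a|^2\x_a$ by $-5{\bf r}$, so we can make this
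sum vanish. The weights then annihilate every homogeneous cubic. Hence, if
$h$ is a constant or a harmonic quadratic form, the vector
$(c_ah(\x_a))$ annihilates $1,x,y,z$. By (\ref{iso}) the stations are not
coplanar, so such vectors lie in a space of dimension two. The value vectors
$(h(\x_a))$ therefore span at most two dimensions. Choose three stations
with linearly independent positions. There are real numbers $\lambda_a$, not
all zero, with $\sum_{a=1}^3\lambda_ah(\x_a)=0$ for all these $h$. This
means
\[
\sum_{a=1}^3\lambda_a=0,\qquad\sum_{a=1}^3\lambda_a\x_a\x_a^T=\alpha I
\]
for some real $\alpha$. By Sylvester's law of inertia, the second equation
makes the $\lambda_a$ all positive, all negative or all zero. This is a
contradiction, so seven stations is the minimum at third order.

We come to the errors. Let $\|c\|=\sum|c_a|$, and let the weights obey
(\ref{weights}) with all $|w_a|\le L<b$. Summing the tail of (\ref{lens})
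shows that a mass at impact parameter $b$ biases the measured $H$ by at most
\begin{equation}
\frac{2\rho\,\|c\|}{p+1}\,\frac{(L/b)^{p+1}}{1-L/b}.
\label{leak}
\end{equation}
For several masses the bounds add. Their sizes and positions are not needed
to form the weights. Timing errors of at most $\delta$ contribute at most
$\|c\|\delta$. Since $\sum c_a(|w_a|^2-L^2/2)=2$, we always have
$\|c\|\ge4/L^2$, and (\ref{polygon}) attains this value. In the same way,
universal weights in a ball of radius $L$ have $\|c\|\ge6/L^2$, and both
arrays in (\ref{stencil}) attain it. In their respective classes, then,
these arrays have both the fewest stations and the least worst-case timing
error. We make no such claim for the ring-and-axis arrays with $p\ge4$.

The geometry need not be perfect. Five stations near an orthocentric
configuration have unique weights that cancel all affine functions and have
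$\sum c_a|\x_a|^2=3$. Write $\sum c_a\x_a\x_a^T=I+E$. By (\ref{taylor}), the
resulting error in $H$ at quadratic order is at most
$\|E\|\max(|H|,|\sigma|)$, where $\|E\|$ is the operator norm and is of the
order of the fractional distortion. Note also that (\ref{taylor}) assumes
nothing about the strength of gravity along the ray. As an array with
universal weights is shrunk, $\sum c_at_a$ tends to the exact mean
curvature.

For the Sun, $2\rho=19.7\,\mu$s. Take $b=3R_\odot$, and four stations on the
earth that project to an equilateral triangle of radius $L=5000$ km and its
centre. The shear delay has amplitude $\rho L^2/b^2=56$ ps. By
(\ref{leak}), the first-order solar contribution to the combination
$\frac13(\tau_1+\tau_2+\tau_3)-\tau_0$ is below $0.1$ ps. At second order in
$G$ the shear itself focuses the beam, giving $H\simeq-|\sigma|^2D_\odot$ at
the distance $D_\odot$ of the Sun; this adds about $0.01$ ps. So this
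combination is a null test of the minimal-surface prediction, with no more
stations than Samuel used. A real experiment would have to calibrate the
clocks, the plasma, the troposphere and the earth's own field, and would
have to observe while the projection is close to orthocentric.

For a fast radio burst the quantity of interest is $H=1/D$. With $L=100$ AU,
a star of one solar mass lying $0.1$ pc from the line of sight produces a
shear delay of amplitude $230$ ps. The regular tetrahedron with its centre
leaves less than $2.3$ ps of this star's delay in $\frac12HL^2$, for every
position of the burst on the sky. It uses one spacecraft fewer than the
scheme of \cite{boone} and, unlike a generic array of six, has no blind
directions.

In summary, the number of stations needed to measure each part of the
curvature of a wave-front is given exactly by (\ref{table}). Five well
placed stations isolate the mean curvature over the whole sky, and seven
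give the whole curvature. Each further order of gravitational delay can be
removed from $H$ with one more station in a fixed direction, or two more
over the whole sky. Whether $2p+1$ remains the whole-sky minimum for $p\ge4$
is an open question.

\begin{thebibliography}{99}
\bibitem{pereira}
Pereira JV, {\it Ann. Inst. Fourier} {\bf 51}, 1385 (2001). We borrow the
idea of the method; the estimate that we need is proved in the text.
\end{thebibliography}

\end{document}
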